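\documentclass[a4paper]{amsart}
\usepackage{enumerate,amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal H}
\newcommand{\opti}{{{}^{0}_{1}}}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Decoration invariants for arbitrary horseshoe decorations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The periodic orbits of Smale's horseshoe fall into families labelled by decorations. An algorithm of de Carvalho and Hall determines which members of a family are forced by a given horseshoe orbit, provided that the decoration is lone and the members are pseudo-Anosov. Both hypotheses are removed here. Their formula fails for other decorations, and is replaced by a signed count on the components of a finite graph of words. As an application, forcing between two families is shown to be independent of the heights, as long as these are below both scopes.
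\end{abstract}

\maketitle

\section{Introduction}

When a horseshoe is created in a family of surface homeomorphisms, its periodic orbits cannot appear in an arbitrary order. The constraints are expressed by the forcing order on braid types~\cite{Boy}. A single instance of this order can be decided by train track methods~\cite{BH} or by a trace formula~\cite{JZ}, but neither says much about infinite families of orbits.

With some explicit exceptions, a horseshoe orbit is specified by a word~$w$, its \emph{decoration}, and a rational~$q$, its \emph{height}. The orbit is written~$P^w_q$, and $q$ is bounded above by the \emph{scope}~$q_w$ of~$w$. The Decoration Conjecture~\cite{frhbt} predicts that the orbits with a given decoration and $q<q_w$ are pseudo-Anosov and totally ordered by forcing, and that the relations between different families do not depend on the height. The NBT family was treated in~\cite{Ha}, and the star decorations in~\cite{Stars}. Forcing by the associated homoclinic orbits has been studied by Collins~\cite{Col} and Mendoza~\cite{Men}.

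The closest earlier result is the main theorem of de Carvalho and Hall~\cite{DI}. It applies when $w$ is \emph{lone}, meaning that $P^w_q$ shares its braid type with no orbit of another decoration. It orders the pseudo-Anosov members of the family, and computes from the code of any horseshoe orbit~$R$ a number $r^w(R)$ such that $R$ forces those of height greater than~$r^w(R)$ and none of smaller height. Only 21 of the 63 decorations of length at most~5 are lone~\cite{Col,DI}.

\medskip

The purpose of this paper is to compute this threshold for \emph{every} decoration (Theorem~\ref{thm:main}). The formula of~\cite{DI} does not extend. For a general~$w$ the number $r^w$ is not a braid type invariant, and neither the largest nor the smallest of its values on equivalent decorations is the correct threshold (Section~\ref{sec:fail}). Instead, $R$ determines a graph on the binary words of length~$|w|+2$, and forcing is detected by a signed count on the components of this graph. The proof also establishes, for heights below the scope, that the orbits $P^w_q$ are pseudo-Anosov and totally ordered, and that equivalence of decorations is independent of height. The criterion is then used to describe forcing between families (Theorem~\ref{thm:families}).

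As in~\cite{DI}, nothing is claimed about the orbit whose height equals the threshold. Forced orbits with $q=q_w$, and the part of the conjecture which concerns train tracks, are not treated either.

\medskip

Several ingredients come from earlier work. The disks which measure the effect on linking numbers of changing a symbol are taken from~\cite{DI}, where they are combined with the Asimov--Franks theorem~\cite{AF}. The role of empty bigons is familiar from pruning theory~\cite{Pruning} and trellises~\cite{Col}, and the arcs of Section~\ref{sec:indep} are suggested by the outside map of~\cite{gpa}. The main difficulty for a general decoration is that many orbits have the same braid type, and linking numbers alone give no control over their cancellation. It is overcome by describing the homotopy classes of orbit segments exactly, and passing from segments to periodic orbits by means of relative hyperbolicity.

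Section~\ref{sec:hs} fixes notation, and the results are stated in Section~\ref{sec:results}. The tools are collected in Section~\ref{sec:tools}, the main theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:examples} contains examples and the application.

\section{Horseshoe orbits, height and scope}
\label{sec:hs}

\subsection{Notation}
The conventions are those of~\cite{DI}. The horseshoe $F\colon D^2\to D^2$ maps vertical strips $H_0$ (left) and $H_1$ (right) of a square~$S$ to a lower and an upper \emph{layer}, joined by a fold on the right. Outside~$S$ the only periodic points are fixed, and they do not link the other orbits. Points which remain in~$S$ are identified with their itineraries. For $z=\ldots z_{-1}\cdot z_0z_1\ldots$ put
\[ b(z)=z_{-1}z_{-2}\ldots,\qquad h(z)=z_0z_1\ldots,\qquad f(z)=z_1z_2\ldots, \]
and write $z=b(z)\cdot h(z)$. A word is \emph{even} or \emph{odd} according to its number of~$1$s. The \emph{unimodal order} on sequences is determined by $0\ldots\prec1\ldots$, together with the rule that prefixing an even word preserves the order and prefixing an odd word reverses it. Points are ordered horizontally by~$h$ and vertically by~$b$.

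The reverse of a word~$u$ is $\hat u$, the periodic point $\ldots uu\cdot uu\ldots$ is~$\overline u$, and $\opti$ stands for either symbol. The \emph{code} of a periodic orbit is one period of the itinerary of its rightmost point. The notation $R\ge P$ means that the braid type of~$R$ forces that of~$P$: every orientation-preserving disk homeomorphism with an orbit of the first type has one of the second.

\subsection{Height}
For $q=m/n\in(0,1/2)$ in lowest terms, $c_q=s_0\ldots s_n$ is the word in which $s_i=1$ if and only if the segment from $(0,0)$ to $(n,m)$ meets an integer level at an abscissa in $(i-1,i+1)$. It is an even palindrome, of the form
\[ c_q=10^{\kappa_1}110^{\kappa_2}11\ldots110^{\kappa_m}1=10\omega_q01. \]
Thus its interior $1$s come in \emph{pairs}. Put $d_q=10\omega_q$ and $\gamma_q=(c_q0)^\infty$. The \emph{height} $q(c)\in[0,1/2]$ is the non-increasing function of a sequence~$c$ with $q(\gamma_q)=q$ for all~$q$. It is continuous, being monotone with dense image. It is rational on periodic sequences, since a sequence of irrational height is a limit of words~$c_q$ and has irrational frequency of~$1$s. The next lemma is from~\cite{Ha,Stars}, and is also stated in~\cite{DI}.

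\begin{lem}\label{lem:height}
Let $q=m/n\in(0,1/2)$.
\begin{enumerate}[a)]
\item $q(c)=q$ if and only if $(d_q1)^\infty\preceq c\preceq d_q0(11\omega_q0)^\infty$. In particular, a sequence of height~$q$ begins with $d_q11$ or $d_q01$, and a sequence beginning with~$c_q$ has height at most~$q$. A sequence not beginning with $10$ has height~$1/2$.
\item For $1\le r\le m$, any sequence beginning with $10^{\kappa_r+1}110^{\kappa_{r+1}}\ldots110^{\kappa_m}1$ has height at most~$q$.
\end{enumerate}
\end{lem}

\subsection{Decorations}
The height $q(P)$ of a periodic orbit is the height of $h(p)$, where $p$ is its rightmost point. A \emph{decoration} is a possibly empty word~$w$, and its \emph{scope}~$q_w$ is the height of the orbit of~$\overline{10w0}$. The following facts are from~\cite{Ha,HW,frhbt,conj}; see \cite[Section~2]{DI}.

\begin{lem}\label{lem:orbits}
Height is a braid type invariant, and is unchanged when an itinerary is reversed. If $R\ge P$ then $q(R)\le q(P)$. Let $q=m/n\in(0,1/2)$.
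\begin{enumerate}[a)]
\item An orbit of height~$q$ has period at least~$n$. Those of period~$n$ have codes $d_q0$ and~$d_q1$, and share a braid type.
\item An orbit of height~$q$ and period $n+k+3$, with $k\ge0$, has code $c_q\opti w\opti$, where $|w|=k$ and $q\le q_w$.
\item If $q<q_w$, then all four words $c_q\opti w\opti$ are codes of orbits of height~$q$. These orbits have a common braid type, denoted~$P^w_q$.
\end{enumerate}
\end{lem}

In particular $q_{\hat w}=q_w$, and $q_w$ has denominator at most $|w|+3$. Every interval contains infinitely many $q$ for which the period $n+k+3$ is prime (see the density lemma in~\cite[Section~3]{DI}).

\begin{lem}\label{lem:scope}
If $q(g)<q_w$, and $u$ is a final subword of $1\opti w$ (possibly empty), then $q(u\opti g)\ge q_w$.
\end{lem}
\begin{proof}
Suppose $u$ is a final subword of $1\epsilon w$, and take a rational $s\in(q(g),q_w)$. Then $u0g$ and $u1g$ lie between $u0(c_s\epsilon w0)^\infty$ and $u1(c_s\epsilon w1)^\infty$. These two sequences are shifts of repeated codes of height~$s$, so have height at least~$s$. Let $s\to q_w$.
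\end{proof}

\begin{lem}\label{lem:unique}
Let $q<q_w$, and let $P$ have code $c_q0w0$. Exactly one point $z\in P$ satisfies both $q(f(z))<q_w$ and $q(10b(z))>q$. It has $f(z)=(c_q0w0)^\infty$ and $b(z)=(\hat w0c_q0)^\infty$, so that $q(f(z))=q$ and $q(10b(z))\ge q_w$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:scope}, a sequence $f(z)$ of height less than~$q_w$ must start at the first symbol of~$c_q$ or at the second symbol of a pair. In the latter case $q(10b(z))\le q$, by Lemma~\ref{lem:height}~b) and the symmetry of~$c_q$. In the former case, apply Lemma~\ref{lem:scope} to~$\hat w$.
\end{proof}

\section{Statement of results}
\label{sec:results}

Let $w$ be a decoration of length~$k$. Every decoration of this length has scope greater than $q_0=1/(k+4)$. Let $[w]$ be the set of decorations $w'$ of length~$k$ for which $P^{w'}_{q_0}$ and $P^w_{q_0}$ are the same braid type, and put
\[ V_w=\{\opti w'\opti : w'\in[w]\}\subseteq\{0,1\}^{k+2}. \]
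The set $[w]$ is found once and for all by solving finitely many conjugacy problems for braids with $2k+7$ strings.

Now let $R$ be any horseshoe periodic orbit. For sequences $b$ and~$f$, define
\[ n_R(b,f)=\#\{z\in R : b(z)\succ b\text{ and }f(z)\succ f\}. \]
This is the number of points of~$R$ inside the disk $\Delta(b,f)$ bounded by the $F$-image of the horizontal arc from $b\cdot0f$ to $b\cdot1f$ and the vertical arc joining the ends of this image.

Let $\cH(R)$ be the finite set of heights of the sequences $b(z)$ and $f(z)$, $z\in R$. A \emph{window} of~$R$ is a component~$J$ of $(0,1/2)\setminus\cH(R)$. If $u$ and $u'$ are words, then $n_R(\hat ub,u'f)$ takes the same value for all $b$ and $f$ with heights in~$J$. This is because each comparison is either settled within $\hat u$ or~$u'$, or reduces to a comparison of heights.

\begin{defn}\label{defn:rho}
For a window $J$, the graph $\Gamma_J(R)$ has vertex set $\{0,1\}^{k+2}$. The words $u0u'$ and $u1u'$ are joined by an edge if and only if $n_R(\hat ub,u'f)=0$ for $b$ and~$f$ with heights in~$J$, and there are no other edges. The window is \emph{active} for~$w$ if some component of $\Gamma_J(R)$ contains different numbers of even and odd words of~$V_w$. Finally, $\rho^w(R)$ is the least of $q_w$ and the left endpoints of the active windows.
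\end{defn}

The number of windows is at most linear in the period of~$R$, and the size of the graphs depends only on~$k$.

\begin{thm}\label{thm:main}
Let $w$ be any decoration, and let $q,q'\in(0,q_w)$ be rational.
\begin{enumerate}[a)]
\item $P^w_q$ is pseudo-Anosov. Every element of $[w]$ has scope~$q_w$, and the horseshoe orbits of braid type $P^w_q$ are exactly those with codes $c_qv$, $v\in V_w$.
\item $P^w_{q'}\ge P^w_q$ if and only if $q'\le q$.
\item Let $R$ be any horseshoe periodic orbit. If $q$ lies in the window~$J$, then $R\ge P^w_q$ if and only if $J$ is active. Consequently
\[ q>\rho^w(R)\implies R\ge P^w_q,\qquad q<\rho^w(R)\implies R\not\ge P^w_q, \]
and $\rho^w$ is a braid type invariant with $\rho^w(R)\in\cH(R)\cup\{q_w\}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:families}
Let $w$ and $w'$ be decorations. If $P^{w'}_{q'}\ge P^w_q$ for one pair of rationals with $0<q'<q<\min(q_w,q_{w'})$, then this holds for every such pair. The resulting relation is a partial order on the classes~$[w]$.
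\end{thm}

\section{Nielsen classes and relative hyperbolicity}
\label{sec:tools}

\subsection{Nielsen classes}
Throughout, $R$ is a horseshoe orbit of period~$M$, and $G_R$ is the fundamental group of the mapping torus of~$F$ on $D^2\setminus R$. The standard suspension of~$F$ folds the right half of~$S$ anticlockwise over the left, and presents $R$ as a positive permutation braid. It gives two homomorphisms $G_R\to\Z$: the \emph{degree}, which measures time, and the linking number~$L$ with~$R$.

A period~$N$ orbit $Q\ne R$ of a homeomorphism isotopic to~$F$ rel.~$R$ determines a conjugacy class $\cl Q$ in~$G_R$ of degree~$N$, its \emph{Nielsen class}. If $x$ is a word of length~$N$ and $M\nmid N$, then $\cl x$ and $L(x)$ denote the class and the linking number of the loop of duration~$N$ through~$\overline x$. A class of degree~$N$ is \emph{collapsible} if it consists of $N$th powers.

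The following is the Asimov--Franks theorem~\cite{AF,Unrem} in the form required; compare~\cite{JZ}.

\begin{lem}\label{lem:index}
Suppose $M\nmid N$. Let $\nu$ be a class of degree~$N$ which is not collapsible, and let $\beta$ be a braid type of period~$N$. Assume that $\beta$ is pseudo-Anosov or that $N$ is prime. For $g$ isotopic to~$F$ rel.~$R$, let $I(\nu,\beta)$ be the total fixed point index under $g^N$ of the orbits of class~$\nu$ and type~$\beta$. Then $I(\nu,\beta)$ is independent of~$g$. If it is non-zero, then $R\ge\beta$.
\end{lem}
\begin{proof}
Along an isotopy $g_t$, consider the pairs $(x,t)$ for which $x$ lies on such an orbit of~$g_t$. They form an open subset of $\{(x,t):g_t^N(x)=x\}$, since class and type are locally constant. This subset is also compact. A limit point cannot lie in~$R$, since $M\nmid N$. It cannot be fixed, since $\nu$ is not collapsible. It cannot have an intermediate period, since $N$ would be composite and $\beta$ reducible. Now use the homotopy invariance of the index.
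\end{proof}

For $F$ itself, each point of an orbit has index $-1$ if the code is even, and $+1$ if it is odd.

Suppose that $R$ and $R'$ have the same braid type. Their braids are then conjugate, and not merely conjugate modulo full twists, because both exponent sums lie in $[0,M(M-1)/2]$. A conjugating braid induces an isomorphism $G_R\to G_{R'}$ which preserves degree, $L$, and the numbers $I(\nu,\beta)$.

\subsection{The Thurston representative}
Let $M\ge2$, and let $\Phi$ be the Thurston canonical representative of~$F$ rel.~$R$, in the standard form of \cite{Boy,JG}.

\begin{lem}\label{lem:NT}
Let $N>M$ be prime, and let $Q$ be a period~$N$ orbit of~$\Phi$. Then the outermost component of~$\Phi$ is pseudo-Anosov, and $Q$ is a non-singular orbit in its interior. The class $\cl Q$ is not collapsible, and is not peripheral in the mapping torus of this component. If $\beta$ is the type of~$Q$, then $I(\cl Q,\beta)=\pm N$.
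\end{lem}
\begin{proof}
On and inside the outermost reducing annuli, all periods are divisible by some divisor $p>1$ of~$M$. Periods are at most~$M$ on a finite order outermost component, and at the singularities and outer boundary of a pseudo-Anosov one. This proves the first claim. The others follow from the standard fact that a non-singular interior periodic point of a pseudo-Anosov component has index $\pm1$ and is Nielsen equivalent to no other periodic point and to no boundary component~\cite{Boy,JG}.
\end{proof}

\subsection{Conjugacy of long words}
The mapping torus of a pseudo-Anosov map is hyperbolic~\cite{Th}, so its fundamental group is hyperbolic relative to the boundary tori. If the outermost component of a reducible~$\Phi$ is pseudo-Anosov, then by \cite[Theorem~0.1(2)]{Dah} the group $G_R$ is hyperbolic relative to the outer torus and the part inside the outermost reducing torus.

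In the situation of Lemma~\ref{lem:NT}, an element $a$ of the class $\cl Q$ is therefore not parabolic. It is not a proper power, and $G_R$ is torsion-free, so the cyclic group~$\Pi$ which it generates is a maximal elementary subgroup. By \cite[Corollary~1.7]{Osin}, $\Pi$ can be added to the peripheral subgroups. In particular $\Pi\cap g\Pi g^{-1}$ is trivial for $g\notin\Pi$.

The next lemma is a standard consequence of relative hyperbolicity.

\begin{lem}\label{lem:conj}
Let $\Pi$ be a peripheral subgroup of a finitely generated relatively hyperbolic group~$G$, and fix $g_i,g_i'\in G\setminus\Pi$ for $i\in\Z/r$. There is a finite set $E\subseteq\Pi$ with the following property. If $\lambda_i,\lambda_i'\in\Pi\setminus E$, and $\lambda_1g_1\cdots\lambda_rg_r$ is conjugate to $\lambda_1'g_1'\cdots\lambda_r'g_r'$, then there are $t\in\Z/r$ and $\pi_i\in\Pi$ with
\[ \pi_i\,\lambda_ig_i\,\pi_{i+1}^{-1}=\lambda'_{i+t}\,g'_{i+t}\qquad(i\in\Z/r). \]
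\end{lem}
\begin{proof}
Work in the cusped space of~$G$~\cite{GM}, and let $B$ be the horoball stabilized by~$\Pi$. Define $e_i$ for $i\in\Z$ by $e_1=1$ and $e_{i+1}=e_i\lambda_ig_i$. Consider the path made of geodesics from $e_i$ to~$e_i\lambda_i$ and from $e_i\lambda_i$ to~$e_{i+1}$. The former are long and run deep into~$e_iB$, and the latter have bounded length. Since $e_iB\ne e_{i+1}B$, consecutive long segments fellow-travel for a bounded distance. So for large~$E$ the path is a uniform quasi-axis of the first product. It enters the horoballs $e_iB$ as deeply as desired, and all others to bounded depth.

Define $e_i'$ similarly. A conjugating element~$c$ takes the first quasi-axis to within a uniform distance of the second, preserving direction. Hence $ce_iB=e'_{i+t}B$ for some~$t$ and all~$i$. Define $\pi_i$ by $ce_i=e'_{i+t}\pi_i$. The conjugacy gives $\pi_{i+r}=\pi_i$, and the equations follow.
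\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Changing one symbol}
The first lemma is proved in~\cite{DI} for the symbols on either side of a decoration. The argument applies to any symbol.

\begin{lem}\label{lem:flip}
Let $u$ be a word of length $N-1$, where $M\nmid N$. Then
\[ L(u1)-L(u0)=n_R\big((\hat u1)^\infty,(u0)^\infty\big)=n_R\big((\hat u0)^\infty,(u1)^\infty\big). \]
If this number is zero, then $\cl{u0}=\cl{u1}$.
\end{lem}
\begin{proof}
Put $b=(\hat u1)^\infty$ and $f=(u0)^\infty$. Let $\eta$ run vertically from $\overline{u0}$ to the point with itinerary $\ldots u1u1\cdot u0u0\ldots$, and then horizontally to~$\overline{u1}$. It lies in invariant manifolds of these two points, and so misses~$R$. The vertical part stays vertical under iteration. The horizontal part stays horizontal for $N-1$ steps, and then passes through the fold. After cancelling overlaps, the loop $F^N(\eta)\cdot\eta^{-1}$ is the anticlockwise boundary of $\Delta(b,f)$. Its total winding number about~$R$ is $L(u1)-L(u0)$. If the disk misses~$R$, then $F^N(\eta)$ is homotopic to~$\eta$, and the classes agree. For the second formula, exchange the roles of the two points.
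\end{proof}

Since $L$ is invariant under cyclic permutation, it cannot decrease when a $0$ is changed to a~$1$.

\begin{lem}\label{lem:uncoll}
Suppose that some $z\in R$ has $q(f(z))<1/2$ and $q(10b(z))>q$. Let $x$ be one of the words $d_q\opti$ or $c_q\opti w\opti$, and suppose that $M$ does not divide $N=|x|$. Then $\cl x$ is not collapsible.
\end{lem}
\begin{proof}
If $\cl x$ is collapsible, then some lift of~$F$ to the universal cover of the interior of $D^2\setminus R$ has a periodic point over~$\overline x$. By Brouwer's lemma this lift has a fixed point, so $L(x)$ is $0$ or $L(1^N)$. Now $L(x)\ge L(0^{N-1}1)>0$, by Lemma~\ref{lem:flip} and any point of~$R$ whose past begins with~$1$.

By Lemma~\ref{lem:orbits}, the orbit of $\overline{d_q1}$ is its own reverse, so $d_q1$ is a cyclic permutation of $11\omega_q0$. Put $u=11\omega_q$ if $x=d_q\opti$, and $u=1^{k+3}d_q$ otherwise. Then $L(x)\le L(u0)$. The sequence $10(\hat u0)^\infty$ either equals $(d_q1)^\infty$ or begins with~$c_q$, so has height at most~$q$. Hence $b(z)\succ(\hat u0)^\infty$. Also $f(z)=10\ldots\succ(u1)^\infty$. Therefore $L(u0)<L(u1)\le L(1^N)$.
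\end{proof}

\subsection{Orbits of finite order type}

\begin{lem}\label{lem:birk}
Let $s\in(0,1/2)$ have prime denominator greater than~$M$, and suppose that some $z\in R$ has $q(f(z))<s<q(10b(z))$. Let $\beta$ be the braid type of the orbits $d_s\opti$. Then $\cl{d_s1}$ is the only class with $I(\nu,\beta)<0$, and $\cl{d_s0}$ is the only class with $I(\nu,\beta)>0$. Both are classes of orbits of~$\Phi$. Moreover
\[ 1\le L(d_s1)-L(d_s0)\le\#\{z\in R:q(f(z))\le s\le q(10b(z))\}. \]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:height}, both $(d_s0)^\infty$ and $10(\hat d_s1)^\infty$ have height~$s$. So the inequalities follow from Lemma~\ref{lem:flip}. The two classes are therefore distinct, and by Lemma~\ref{lem:uncoll} they are not collapsible. No other horseshoe orbit has type~$\beta$, and $d_s1$ is even. Apply Lemma~\ref{lem:index}.
\end{proof}

\begin{lem}\label{lem:pA}
If $q<q_w$, then $P^w_q$ is pseudo-Anosov.
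\end{lem}
\begin{proof}
Let $R$ have code $c_q0w0$, and choose $s\in(q,q_w)$ with prime denominator greater than~$M$. By Lemmas~\ref{lem:unique} and~\ref{lem:birk}, $\Phi$ has two orbits of this prime period whose linking numbers differ by exactly~$1$. By Lemma~\ref{lem:NT} they lie in the outermost component, which is pseudo-Anosov. If there were reducing curves, the outermost ones would each enclose the same number $d>1$ of points of~$R$. The two linking numbers would then be congruent modulo~$d$.
\end{proof}

\subsection{Independence of height}
\label{sec:indep}
Fix $q=m/n<q_w$. Let $P$ have code $c_q0w0$ and period $N=n+k+3$, let $p_0$ be its rightmost point, and put $p_j=F^j(p_0)$. For $0\le j<n$, let $\alpha_j$ be the vertical arc from $p_j$ to $\partial D^2$ which goes \emph{up} if $j=0$ or if $s_j$ is the second symbol of a pair, and \emph{down} otherwise.

Up to isotopy, $F$ takes a down arc from a point of~$H_0$ to a down arc, and a down arc from a point of~$H_1$ to an up arc. The image of the up arc from $x\in H_1$ enters the gap between the layers and leaves to the left. Thus:
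\begin{itemize}
\item[$(\ast)$] this image differs from the down arc at $F(x)$ only in passing over the marked points of the lower layer which lie to the left of~$F(x)$.
\end{itemize}

\begin{lem}\label{lem:arcs}
The leftmost point of $P$ in the lower layer is~$p_2$, and every other point $p$ of $P$ in this layer has $q(10h(p))>q$. If $\alpha_j$ is an up arc, then $p_{j+1}$ lies to the left of~$p_2$. Hence $F(\alpha_j)$ is isotopic to $\alpha_{j+1}$ rel.~$P$ for $0\le j\le n-2$.
\end{lem}
\begin{proof}
The first claim holds because $p_1$ is the leftmost point of~$P$. Note that $10h(p_2)=h(p_0)$ has height~$q$. For $3\le i\le n$, the sequence $10h(p_i)$ has the subword $010$ among its first $n+1$ symbols, so by Lemma~\ref{lem:height}~a) its height is not~$q$. If such a $p_i$ is in the lower layer, the height is therefore greater than~$q$. If $\alpha_{i-1}$ is an up arc, it is less than~$q$ by Lemma~\ref{lem:height}~b), and $p_i$ is to the left of~$p_2$.

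Finally let $p_i$ be in the lower layer, with $n<i\le N$. The sequence starting at the last $1$ before~$p_i$ is $10^ah(p_i)$ for some $a\ge1$. It has height at least $q_w$ by Lemma~\ref{lem:scope}, and $10h(p_i)\preceq10^ah(p_i)$.
\end{proof}

Consider now a model disk with $k+3$ marked points in a small central disk~$D_0$, and with marked points $o_0,\ldots,o_{n-1}$ on a circle near the boundary, $o_j$ being at angle $2\pi jq$. Let $\theta_q$ be the braid which fixes $D_0$ and the boundary, and turns this circle through~$2\pi q$. Let $B_{k+3}$ be the group of braids supported in~$D_0$. Let $B_{k+4}$ be the group of braids supported in the union of $D_0$ and a thin radial strip reaching~$o_0$. Every $\theta_q$ commutes with $B_{k+3}$.

\begin{lem}\label{lem:model}
There is a braid $\beta_w\in B_{k+4}$, independent of $q<q_w$, such that the braid of~$P$ is conjugate to $\beta_w\circ\theta_q$. The conjugacy takes $\alpha_j$ to the radial arc from $o_j$ to the boundary.
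\end{lem}
\begin{proof}
The image of $\alpha_{n-1}$ is the down arc from~$p_n$. No $\alpha_j$ ends between this arc and~$\alpha_0$, since $h(p_n)$ begins with $10$, whereas $h(p_j)$ begins with $0$ or~$11$ if $\alpha_j$ is a down arc. Hence $\alpha_j\mapsto\alpha_{j+1\bmod n}$ preserves the cyclic order of the arcs. Under the standard suspension, the end of each arc moves anticlockwise through less than a full turn. It passes the left side of the disk exactly when the arc is one of the $m$ up arcs. So the cyclic order is that of the points~$o_j$.

Identify $D^2$ with the model by sliding each $p_j$, $0\le j<n$, along~$\alpha_j$. Then $F\circ\theta_q^{-1}$ fixes $\alpha_1,\ldots,\alpha_{n-1}$ rel.\ the boundary, and so is an element $\beta_w$ of~$B_{k+4}$. It can be read off after forgetting $p_1,\ldots,p_{n-1}$. It consists of moving $p_0$ beneath the other points to the position of~$p_{n-1}$, followed by the positive permutation braid from $\{p_{n-1},\ldots,p_{N-1}\}$ to $\{p_n,\ldots,p_N\}$.

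This depends only on the horizontal order of $p_{n-1},\ldots,p_N$. Their forward sequences are $u\,h(p_0)$, with $u$ a final subword of $010w0$. A comparison between two of them is either settled by the words~$u$, or reduces to the fact that $p_0$ is rightmost. So the order is independent of~$q$.
\end{proof}

The next lemma shows that the arcs can be recovered from the braid type. Let $\Pi\le G_P$ be the group of the outer boundary torus. Let $\mu$ be the loop which runs in along~$\alpha_2$, round~$p_2$, and back.

\begin{lem}\label{lem:class}
Let $s=m'/n'$, where $m'n-mn'=1$ and $n'$ is large. Then the class $\cl{d_s1}$ in $G_P$ contains an element $\lambda\mu^{\epsilon}$, where $\lambda\in\Pi$ has degree~$n'$, and the sign $\epsilon=\pm1$ is independent of $w$ and~$s$.
\end{lem}
\begin{proof}
Attach vertical arcs to the points of the orbit of $\overline{d_s1}$, going up at the second symbol of each pair and down otherwise. They give a homotopy of the suspended orbit into the boundary torus, except where $(\ast)$ contributes loops round points of~$P$.

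The orbit is the coding of a line of slope~$s$ which misses the lattice, by the rule defining~$c_q$. Its $m'$ points $x_t$ with up arcs correspond to the lines
\[ Y=sX-(t-\tfrac12)/n',\qquad 1\le t\le m', \]
in the sense that $h(F(x_t))$ is the coding of the $t$th line from index~$2$ onwards. Lowering a line postpones its crossings, so the sequences $\xi_t=10h(F(x_t))$ increase with~$t$. The first two lines are within $O(1/n')$ of $Y=qX$ on $[0,n+2]$, and at $X=n$ they have ordinates $m+1/(2n')$ and $m-1/(2n')$. Hence $\xi_1$ begins with $d_q11$ and $\xi_2$ begins with~$c_q1$, so that
\[ \xi_1\prec h(p_0)=10h(p_2)\prec\xi_2. \]
Thus $F(x_1)$ lies to the right of~$p_2$, and every other $F(x_t)$ lies to its left. Moreover $\xi_1$ begins with~$c_s$, so has height at most~$s$. For $s$ close to~$q$, Lemma~\ref{lem:arcs} shows that $p_2$ is the only point of $P$ in the lower layer to the left of~$F(x_1)$. So $(\ast)$ contributes exactly one loop, which runs along~$\alpha_2$.
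\end{proof}

\begin{lem}\label{lem:indep}
If $P^w_q$ and $P^{w'}_q$ are the same braid type for one $q<\min(q_w,q_{w'})$, then they are the same for all such~$q$.
\end{lem}
\begin{proof}
The periods agree, so $|w'|=k$. Let $\psi$ be a braid conjugating $\beta_w\theta_q$ to $\beta_{w'}\theta_q$. Write $\psi_*$ for the induced isomorphism of mapping torus groups, and use the letters $\Pi$ and $\mu$ in both groups.

By Dirichlet's theorem, $n'$ can be taken to be an arbitrarily large prime in Lemma~\ref{lem:class}. Lemmas~\ref{lem:unique} and~\ref{lem:birk} then show that $\psi_*$ preserves the class $\cl{d_s1}$. So $\psi_*(\lambda)\psi_*(\mu)^\epsilon$ is conjugate to $\lambda'\mu^\epsilon$, where $\psi_*(\lambda)$ and $\lambda'$ are elements of $\Pi$ of degree~$n'$. Elements of $\Pi$ are determined by their degree and linking number, so $\psi_*(\lambda)=\lambda'$. Also $\mu\notin\Pi$, since it has degree~$0$ and linking number~$\pm1$. By Lemma~\ref{lem:pA} the mapping torus is hyperbolic, and Lemma~\ref{lem:conj} with $r=1$ gives $\pi\psi_*(\mu)\pi^{-1}=\mu$ for some $\pi\in\Pi$.

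Conjugation by $\Pi$ acts on the fundamental group of the punctured disk by products of powers of $\beta_{w'}\theta_q$ and the full twist. After composing $\psi$ with such a braid, it therefore fixes $\alpha_2$ rel.\ the boundary. Both $\beta_w\theta_q$ and $\beta_{w'}\theta_q$ act on $\alpha_0,\ldots,\alpha_{n-2}$ as $\theta_q$ does, so $\psi$ fixes all of the~$\alpha_j$. Thus $\psi\in B_{k+3}$. It commutes with~$\theta_q$, and hence conjugates $\beta_w$ to~$\beta_{w'}$. It follows that it conjugates $\beta_w\theta_{q'}$ to $\beta_{w'}\theta_{q'}$ for every~$q'$.
\end{proof}

\subsection{The order within a family}
Call a rational $s<q_w$ \emph{good} for $w$ if every horseshoe orbit of type $P^w_s$ has a decoration of scope greater than~$s$. By Lemma~\ref{lem:orbits}, this is so whenever the denominator of $s$ exceeds $k+3$. For good~$s$, Lemma~\ref{lem:indep} shows that these decorations form the set $W=\{w'\in[w]:q_{w'}>s\}$.

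Suppose that $M$ does not divide the period $N$ of~$P^w_s$. Writing $\varepsilon(v)=1$ for even words and $\varepsilon(v)=-1$ for odd words, define
\[ \Theta_R(t)=\sum\varepsilon(v)\,t^{L(c_sv)}, \]
where the sum is over the words $v=\opti w'\opti$ with $w'\in W$.

\begin{lem}\label{lem:theta}
The polynomial $\Theta_R$ depends only on the braid type of~$R$, and if it is non-zero then $R\ge P^w_s$. Moreover:
\begin{enumerate}[a)]
\item If $R$ has code $c_q0w0$ with $q<s$, then $\Theta_R'(1)=-1$.
\item If $s\notin\cH(R)$, then $-\Theta'_R(1)$ is the number of $z\in R$ with $q(f(z))<s$ and $b(z)=\hat w'\opti b'$, where $w'\in W$ and $q(b')<s$.
\end{enumerate}
\end{lem}
\begin{proof}
For $w'\in W$ and $i\in\{0,1\}$, put $b_i=(\hat w'ic_s1)^\infty$ and
\[ n_i=L(c_siw'1)-L(c_siw'0)=n_R\big(b_i,(c_siw'0)^\infty\big). \]
By Lemma~\ref{lem:scope}, a point counted by $n_i$ has $q(f(z))\le s<q(10b(z))$. If $R$ has such a point, then by Lemma~\ref{lem:uncoll} none of the classes $\cl{c_sv}$ is collapsible. If it has none, then by Lemma~\ref{lem:flip} the terms of $\Theta_R$ cancel in pairs within each class. In either case
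\[ -N\,\Theta_R(t)=\sum I(\nu,P^w_s)\,t^{L(\nu)}, \]
summed over the classes which are not collapsible. The first two claims follow.

The contribution of $w'$ to $\Theta_R'(1)$ is $\varepsilon(w')(n_1-n_0)$. In both a) and~b), the points which are counted have $q(f(z))<s$ (in case~a), by Lemma~\ref{lem:unique}). So $n_0$ and $n_1$ differ only through the conditions on~$b(z)$. Now $b_0\prec b_1$ if $w'$ is even, and $b_1\prec b_0$ if it is odd. Thus, whatever the parity, the contribution is \emph{minus} the number of $z$ with $q(f(z))<s$ and $b(z)$ between $b_0$ and~$b_1$. This gives~b). In case~a), the point of Lemma~\ref{lem:unique} contributes for $w'=w$ and for no other~$w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~a) and b)]
Suppose that $w'\in[w]$ and $q_w<q_{w'}$. The orbit $R$ with code $c_{q_0}0w0=10^{k+3}10w0$ has braid type $P^{w'}_{q_0}$. Choose $s\in(q_w,q_{w'})\setminus\cH(R)$ for which $P^{w'}_s$ has large prime period, and apply Lemma~\ref{lem:theta} to~$P^{w'}_s$. By~a), invariance, and~b), the itinerary of $R$ contains a word $1\opti w''\opti1$ with $|w''|=k$ and $q_{w''}>s$. This word is too short to contain $0^{k+3}$, so it is $10w01$. Then $w''=w$, a contradiction. By symmetry, all elements of $[w]$ have the same scope.

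Next let $q=m/n<q_w$, and let $R$ be any horseshoe orbit of type~$P^w_q$. Choose $s\in(q,q_w)$ such that $(q,s]$ misses $\cH(R)$ and $P^w_s$ has large prime period. As before, the itinerary of $R$ contains a word $v\in V_w$ which is preceded by $01$ and followed by a sequence of height less than~$s$. This height must be~$q$, so the sequence begins with~$d_q$. Since $R$ has period $n+k+3$, it is the orbit of $\overline{d_q01v}=\overline{c_qv}$. With Lemmas~\ref{lem:pA} and~\ref{lem:indep} this proves~a). In particular, every rational in $(0,q_w)$ is good.

For b), let $q'<q$. Choose $q''\in(q',q)$ such that $P^w_{q''}$ has a prime period exceeding the periods of $P^w_{q'}$ and~$P^w_q$. Lemma~\ref{lem:theta}~a) gives $P^w_{q'}\ge P^w_{q''}\ge P^w_q$. The converse follows from Lemma~\ref{lem:orbits}.
\end{proof}

\subsection{Orbit segments}
Fix $K\ge0$, and sequences $b$ and $f$ which are not of the form $b(z)$ or $f(z)$ with $z\in R$. The points $z_v=b\cdot vf$, for $v\in\{0,1\}^K$, lie on a horizontal segment~$\ell^u$ crossing~$S$. Their images $F^K(z_v)$ lie on a vertical segment~$\ell^s$. Write $v\approx v'$ if the subarcs of $F^K(\ell^u)$ and of $\ell^s$ joining $F^K(z_v)$ to $F^K(z_{v'})$ are homotopic rel.\ endpoints in $D^2\setminus R$.

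\begin{lem}\label{lem:open}
The equivalence relation $\approx$ is generated by the pairs $u0u'$, $u1u'$ with $n_R(\hat ub,u'f)=0$.
\end{lem}
\begin{proof}
For such a pair the two subarcs bound the disk $F^{|u'|}(\Delta(\hat ub,u'f))$, which misses~$R$. For the converse, use induction on~$K$, the case $K=0$ being trivial. Equivalent words with the same last symbol~$i$ are dealt with by the inductive hypothesis, with $if$ in place of~$f$. It is therefore enough to show that a class in which both last symbols occur contains a pair $u0$, $u1$ with $n_R(\hat ub,f)=0$.

In the universal cover of $D^2\setminus R$, the class corresponds to the intersection of a lift $\mathcal U$ of $F^K(\ell^u)$ with a lift $\mathcal S$ of~$\ell^s$. Let $y_0$ and $y_1$ be the points of the intersection nearest to the central gap in the lower and upper layers. The segment $[y_0,y_1]\subseteq\mathcal S$ and a subarc of~$\mathcal U$ form a Jordan curve, which bounds a compact disk~$\mathcal D$. The gap provides a path from $[y_0,y_1]$ leftwards to $\partial D^2$ which misses $F^K(\ell^u)$ and~$R$. So $\mathcal D$ lies on the right of $[y_0,y_1]$.

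Suppose that a point of~$R$ lay horizontally to the right of the projection of $[y_0,y_1]$. The horizontal segment leading to it would lift to a path which enters~$\mathcal D$ and leaves every compact set, and which therefore meets~$\mathcal U$. This is impossible, because $F^K(\ell^u)\cap S$ is a union of horizontal segments which cross~$S$ and miss~$R$.

Let $ui$ be the word corresponding to whichever of $y_0$ and $y_1$ has the larger sequence $\hat ub$, that is, to the one nearer the gap. The vertical side of $\Delta(\hat ub,f)$ is contained in the projection of $[y_0,y_1]$. Hence $n_R(\hat ub,f)=0$, and both $u0$ and $u1$ belong to the class.
\end{proof}

\subsection{The invariant $\rho^w$}
Let $J$ be a window of~$R$. By the continuity of height, if $q$ lies in a given compact subinterval of~$J$ and has large enough denominator, then every sequence beginning with~$c_q$ has height in~$J$. If also $M$ does not divide the period of~$P^w_q$, then Lemma~\ref{lem:flip} shows that
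\begin{equation}\label{eq:edges}
v\mapsto\cl{c_qv}\quad\text{is constant on the components of }\Gamma_J(R).
\end{equation}
The following lemma provides a converse, for suitably chosen heights.

\begin{lem}\label{lem:closed}
Let $J'\subseteq J$ be an open interval, and suppose that some $z\in R$ has $q(f(z))<s<q(10b(z))$ for all $s\in J'$. Then there is a rational $q\in J'$ such that $M$ does not divide the length of the words $c_qv$, $v\in\{0,1\}^{k+2}$, and such that $\cl{c_qv}=\cl{c_qv'}$ if and only if $v$ and $v'$ lie in the same component of~$\Gamma_J(R)$.
\end{lem}
\begin{proof}
Choose $s=m/n\in J'$ with $n>\max(M,k+3)$ prime and $m(k+3)\not\equiv1\pmod n$. Let $s'=m'/n'$ satisfy $m'n-mn'=1$ and $0<n'<n$. Then $0$, $n'$ and $n'+k+3$ are distinct modulo~$n$. Put
\[ q_j=\frac{(2j+1)m+2m'}{(2j+1)n+2n'}, \]
so that $q_j\to s$ as $j\to\infty$.

For a rational $p$, let $C_p$ be the Christoffel word whose $i$th symbol is $\lfloor ip\rfloor-\lfloor(i-1)p\rfloor$, and whose length is the denominator of~$p$. The word of the mediant of Farey neighbours $p<p'$ is $C_pC_{p'}$. Hence $C_{q_j}=C_s^{j+1}C_{s'}C_s^jC_{s'}$. Apart from its first and last two symbols, $c_p$ is obtained from $C_p$ by taking maxima of adjacent symbols. Since all of these Christoffel words begin with~$0$, it follows that
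\[ c_{q_j}=1\,A^{j+1}A'A^jA'', \]
where $A=0\omega_s11$ is a cyclic permutation of~$d_s1$, and $A'$ and $A''$ are words of length~$n'$ which do not depend on~$j$.

Base $G_R$ at the point~$\overline A$, and let $a$ be the element given by its orbit. By Lemmas~\ref{lem:birk} and~\ref{lem:NT}, the cyclic group $\Pi$ generated by~$a$ can be taken to be a peripheral subgroup of~$G_R$.

Choose $l$ so large that the rectangle $\mathcal R\subseteq S$ defined by the block $A^l\cdot A^l$ misses~$R$. An orbit segment which begins and ends in~$\mathcal R$ defines an element of~$G_R$. This element depends only on the word followed by the segment, because the possible initial points form a subrectangle. Let $e$ and $g_v$ be the elements given by the words $A^lA'A^l$ and $A^lA''v1A^l$. Their degrees are congruent to $n'$ and $n'+k+3$ modulo~$n$, so they do not lie in~$\Pi$. The class $\cl{c_{q_j}v}$ contains
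\[ a^{j+1-2l}\,e\;a^{j-2l}\,g_v. \]

Let $j$ be large, and suppose that $\cl{c_{q_j}v}=\cl{c_{q_j}v'}$. Apply Lemma~\ref{lem:conj} with $r=2$. Comparing degrees modulo~$n$ gives $t=0$. The first equation of the lemma becomes $\pi_1=e\pi_2e^{-1}$, which forces $\pi_1=\pi_2=1$. The second then gives $g_v=g_{v'}$.

The element $g_v$ is represented by a segment of the orbit with itinerary
\[ \ldots AAA''\cdot v\,1AA\ldots. \]
Since $c_{q_j}$ is a palindrome for every~$j$, this is the point $z_v=b\cdot vf$ with $b=f=1A^\infty=(d_s1)^\infty$, a sequence of height $s\in J$. The segments for $v$ and $v'$ start on a common horizontal arc in~$\mathcal R$, and end on a common vertical arc in~$\mathcal R$. So $g_v=g_{v'}$ means that $v\approx v'$. By Lemma~\ref{lem:open}, $v$ and $v'$ lie in the same component of $\Gamma_J(R)$.

Finally, $M\ge3$ because $q(f(z))<1/2$. Hence $M\nmid2n$, and there are arbitrarily large $j$ for which $M$ does not divide $|c_{q_j}v|$. For these the converse is~\eqref{eq:edges}. Take $q=q_j$.
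\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~c)]
Let $q\in J$ with $q<q_w$. Suppose first that $R\ge P^w_q$, so that in particular $M\ge2$. Choose $q'\in J\cap(q,q_w)$ such that $P^w_{q'}$ has a prime period so large that Lemma~\ref{lem:NT} and~\eqref{eq:edges} apply. By~b), $\Phi$ has an orbit $Q$ of this type, and $I(\cl Q,P^w_{q'})\ne0$. Computing this index for~$F$ shows that $\sum\varepsilon(v)\ne0$, where the sum is over those $v\in V_w$ with $\cl{c_{q'}v}=\cl Q$. By~\eqref{eq:edges} it is a sum over whole components of $\Gamma_J(R)$. So $J$ is active.

Conversely, suppose that $J$ is active. Changing the last symbol is a parity-reversing involution of~$V_w$, so one of the corresponding edges is missing. Thus some $z\in R$ has $f(z)\succ\gamma_q$ and $b(z)\succ\hat w'\opti\gamma_q$, with $w'\in[w]$. This gives $q(f(z))\le\inf J$, and $q(10b(z))\ge q_w$ by Lemma~\ref{lem:scope}.

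Apply Lemma~\ref{lem:closed} to $J'=(\inf J,q)$, obtaining a height $q'<q$. Take a component of $\Gamma_J(R)$ with unequal numbers of even and odd words of~$V_w$, and let $\nu$ be the corresponding Nielsen class. It is not collapsible, by Lemma~\ref{lem:uncoll}. The horseshoe orbits of class $\nu$ and type $P^w_{q'}$ are exactly those given by the words of $V_w$ in this component, so $I(\nu,P^w_{q'})\ne0$. By Lemma~\ref{lem:index} and~b), $R\ge P^w_{q'}\ge P^w_q$.

The statements about $\rho^w$ now follow from~b), since the windows cover all but finitely many heights. Note that $\rho^w(R)>0$, as $R$ forces no orbit of height less than~$q(R)$.
\end{proof}

\section{Examples and applications}
\label{sec:examples}

\subsection{Comparison with $r^w$}
\label{sec:fail}
The formula for $r^w$ in~\cite{DI} makes sense for any decoration. The symbolic computation in \cite[Section~5]{DI} shows that it has the following meaning. For $q<q_w$ in a window~$J$, one has $q>r^w(R)$ exactly when, among the four words $\opti w\opti$, some edge of $\Gamma_J(R)$ changing the first symbol is missing, and so is some edge changing the last symbol.

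If $w$ is lone then $\rho^w=r^w$, since both give the same threshold. In that case Theorem~\ref{thm:main} removes the pseudo-Anosov hypothesis of~\cite{DI}. The next two examples show that, in general, $\rho^w$ is neither the maximum nor the minimum of $r^{w'}$ over $w'\in[w]$.

The decorations of length~2 with scope $1/3$ are $01$ and~$10$, and those of length~3 are $010$, $011$ and~$110$. None of these is lone, according to Collins's list, which is reproduced in~\cite{DI}. By Theorem~\ref{thm:main}~a), therefore, $[01]=\{01,10\}$ and $[010]=\{010,011,110\}$.

\begin{example}
Let $R$ have code $100010010$, so that it has type $P^{01}_{1/4}=P^{10}_{1/4}$, and $\rho^{10}(R)=1/4$. Let $q\in(1/4,1/3)$. The only $z\in R$ with $b(z)\succ\gamma_q$ has $f(z)=010\ldots$, so both edges changing the first symbol of $\opti10\opti$ are present. Hence $r^{10}(R)=1/3$. Since $r^{10}=1/4$ on the orbit with code $c_{1/4}0100$, the function $r^{10}$ is not a braid type invariant.
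\end{example}

\begin{example}
Let $R$ have code $100010010011010$, and number its points $z_0,\ldots,z_{14}$ starting from the rightmost. Then $\cH(R)=\{1/4,1/3,1/2\}$. Let $q\in J=(1/4,1/3)$. The points $z_5$ and $z_{14}$ remove edges changing the first and the last symbol of $\opti010\opti$ respectively, so $r^{010}(R)=1/4$.

The only points with $b(z)\succ101\gamma_q$ are $z_5$, $z_8$ and~$z_{11}$, and all three have $f(z)\prec0\gamma_q$. Hence each word $\epsilon010\epsilon'$ is joined to $\epsilon011\epsilon'$. The only point with $b(z)\succ\gamma_q$ is~$z_5$, and $f(z_5)$ begins with~$0$. Hence each word $0110\epsilon'$ is joined to $1110\epsilon'$. These six edges match the even words of $V_{010}$ with the odd ones, so $J$ is not active. Thus $\rho^{010}(R)=1/3$, and $R$ forces no orbit $P^{010}_q$ with $q<1/3$.
\end{example}

\subsection{Forcing between families}

\begin{lem}\label{lem:fam}
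Let $q<\min(q_w,q_{w'})$ and $K=k+2$. Let $R$ have code $c_{q'}0w'0$, where $q'=m/n<q$, $n\ge K$, and $q\notin\cH(R)$. Then the relation $\approx$ on~$V_w$, defined using $b=f=\gamma_q$, is independent of~$q'$.
\end{lem}
\begin{proof}
Use the points $p_j$ and arcs $\alpha_j$ of Section~\ref{sec:indep} for the orbit~$R$, whose period is~$M$. Put $X_i=\{F^i(z_v):v\in V_w\}$ for $0\le i\le K$. By Lemma~\ref{lem:scope} and the last argument in the proof of Lemma~\ref{lem:arcs}, the points of $X_i$ in the lower layer lie to the right of~$p_2$. So $F(\alpha_j)$ is isotopic to $\alpha_{j+1}$ rel.\ $R\cup X_i$, for $j\le n-2$ and $1\le i\le K$.

Given $v,v'\in V_w$, let $\ell_0$ be the horizontal arc from $z_v$ to~$z_{v'}$, and let $\ell_K$ be the vertical arc joining their images under~$F^K$. Clearly $\ell_K$ misses every~$\alpha_j$. So does $\ell_0$: by Lemmas~\ref{lem:height}~b) and~\ref{lem:scope}, the down arcs start below it and the up arcs lie to its right. Up to homotopy, therefore, $F^i(\ell_0)$ misses $\alpha_j$ for $j\ge i$, and $F^{i-K}(\ell_K)$ misses $\alpha_j$ for $j<n-K+i$. If $v\approx v'$ these two paths are homotopic, and their common class has a representative missing all of the arcs.

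It follows that $v\approx v'$ if and only if there are paths $\ell_1,\ldots,\ell_{K-1}$, missing $R$ and all of the~$\alpha_j$, such that $F(\ell_i)$ is homotopic to $\ell_{i+1}$ in $D^2\setminus R$ for $0\le i<K$. Up to homotopy, both $F(\ell_i)$ and $\ell_{i+1}$ miss $\alpha_1,\ldots,\alpha_{n-1}$. So they are homotopic in $D^2\setminus R$ if and only if they are homotopic after $p_1,\ldots,p_{n-1}$ are forgotten.

The condition now involves only the points $p_{n-1},\ldots,p_M$ and the sets $X_i$, the vertical arcs $\alpha_{n-1}$, $\alpha_0$ and~$\ell_K$, and the arc~$\ell_0$, which lies below $p_{n+1}$ and above the other listed points~$p_j$. It is thus determined by the horizontal order of these points. Each comparison is either settled by subwords of $010w'0$ and of the words in~$V_w$, or reduces to a comparison with $h(p_0)$ or $\gamma_q$ which is settled by Lemma~\ref{lem:scope} and the inequality $q'<q$. So this order is independent of~$q'$.
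\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Suppose that forcing holds for one pair of heights. By Theorem~\ref{thm:main}~b), it then holds with $q'=1/n$ for all large~$n$. The orbit with code $c_{1/n}0w'0$ has a window containing $(1/n,q_{w'})$, by Lemma~\ref{lem:scope}. So it forces $P^w_q$ whenever $1/n<q<\min(q_w,q_{w'})$.

Now take any pair $q'<q$. By Theorem~\ref{thm:main}~b), it is enough to prove forcing after increasing $q'$ and decreasing~$q$ slightly. Thus the hypotheses of Lemma~\ref{lem:fam} may be assumed, both for $q'$ and for $1/n$ with $n$ large. By Lemmas~\ref{lem:fam} and~\ref{lem:open}, the two graphs induce the same partition of~$V_w$. Theorem~\ref{thm:main}~c) gives $P^{w'}_{q'}\ge P^w_q$.

The relation is reflexive by Theorem~\ref{thm:main}~b), and is transitive because the heights can be chosen as small as desired. For antisymmetry, fix $q<\min(q_w,q_{w'})$ and a large~$n$. For $u\in[w]\cup[w']$, the sets $Z(u)=\{\hat u\opti g:g\succeq\gamma_q\}$ are intervals in the unimodal order, and are pairwise disjoint by Lemma~\ref{lem:scope}.

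Suppose that the orbit $R$ with code $c_{1/n}0w'0$ forces~$P^w_q$. As in the proof of Theorem~\ref{thm:main}~c), some $z\in R$ has $f(z)\succ\gamma_q$ and $b(z)\succ\hat u\opti\gamma_q$ with $u\in[w]$. By Lemma~\ref{lem:unique}, $b(z)\in Z(w')$. So $Z(u)$ equals or precedes~$Z(w')$. This applies to every representative of~$[w']$, so the least interval belonging to $[w]$ equals or precedes the least one belonging to~$[w']$. If the relation holds in both directions, these two intervals coincide, and $[w]=[w']$.
\end{proof}

\begin{thebibliography}{dCH04b}

\bibitem[AF83]{AF} D.~Asimov and J.~Franks, \emph{Unremovable closed orbits}, Geometric dynamics, Lecture Notes in Math. 1007, Springer, 1983, 22--29.

\bibitem[BH95]{BH} M.~Bestvina and M.~Handel, \emph{Train-tracks for surface homeomorphisms}, Topology \textbf{34} (1995), 109--140.

\bibitem[Boy94]{Boy} P.~Boyland, \emph{Topological methods in surface dynamics}, Topology Appl. \textbf{58} (1994), 223--298.

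\bibitem[Col05]{Col} P.~Collins, \emph{Forcing relations for homoclinic orbits of the Smale horseshoe map}, Experiment. Math. \textbf{14} (2005), 75--86.

\bibitem[Dah03]{Dah} F.~Dahmani, \emph{Combination of convergence groups}, Geom. Topol. \textbf{7} (2003), 933--963.

\bibitem[dC99]{Pruning} A.~de Carvalho, \emph{Pruning fronts and the formation of horseshoes}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 851--894.

\bibitem[dCH02]{frhbt} A.~de Carvalho and T.~Hall, \emph{The forcing relation for horseshoe braid types}, Experiment. Math. \textbf{11} (2002), 271--288.

\bibitem[dCH03]{conj} A.~de Carvalho and T.~Hall, \emph{Conjugacies between horseshoe braids}, Nonlinearity \textbf{16} (2003), 1329--1338.

\bibitem[dCH04a]{Stars} A.~de Carvalho and T.~Hall, \emph{Braid forcing and star-shaped train tracks}, Topology \textbf{43} (2004), 247--287.

\bibitem[dCH04b]{gpa} A.~de Carvalho and T.~Hall, \emph{Unimodal generalized pseudo-Anosov maps}, Geom. Topol. \textbf{8} (2004), 1127--1188.

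\bibitem[dCH08]{DI} A.~de Carvalho and T.~Hall, \emph{Decoration invariants for horseshoe braids}, arXiv:0808.3078.

\bibitem[GM08]{GM} D.~Groves and J.~Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. \textbf{168} (2008), 317--429.

\bibitem[Hal91]{Unrem} T.~Hall, \emph{Unremovable periodic orbits of homeomorphisms}, Math. Proc. Cambridge Philos. Soc. \textbf{110} (1991), 523--531.

\bibitem[Hal94]{Ha} T.~Hall, \emph{The creation of horseshoes}, Nonlinearity \textbf{7} (1994), 861--924.

\bibitem[HW85]{HW} P.~Holmes and R.~Williams, \emph{Knotted periodic orbits in suspensions of Smale's horseshoe: torus knots and bifurcation sequences}, Arch. Rational Mech. Anal. \textbf{90} (1985), 115--194.

\bibitem[JG93]{JG} B.~Jiang and J.~Guo, \emph{Fixed points of surface diffeomorphisms}, Pacific J. Math. \textbf{160} (1993), 67--89.

\bibitem[JZ08]{JZ} B.~Jiang and H.~Zheng, \emph{A trace formula for the forcing relation of braids}, Topology \textbf{47} (2008), 51--70.

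\bibitem[Men14]{Men} V.~Mendoza, \emph{Dynamics forced by homoclinic orbits}, arXiv:1412.2737.

\bibitem[Osi06]{Osin} D.~Osin, \emph{Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. \textbf{16} (2006), 99--118.

\bibitem[Thu98]{Th} W.~Thurston, \emph{Hyperbolic structures on 3-manifolds, II: surface groups and 3-manifolds which fiber over the circle}, arXiv:math/9801045.

\end{thebibliography}

\end{document}
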